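\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\A{\mathcal A}
\def\B{\mathcal B}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\R{\mathcal R}
\def\CC{\mathbb C}
\def\hh{\mathsf H}
\def\ptp{\mathbin{\widehat{\otimes}}}
\newcommand{\lt}[1]{\mathbin{\otimes^{L}_{#1}}}
\newcommand{\wdh}{\operatorname{wd}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[The weak bidimension of tensor products]{The weak bidimension of tensor products of arbitrary Banach algebras}
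\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the weak bidimension $db_w(\A\ptp\B)$ for all Banach algebras $\A$ and $\B$, with no assumption on approximate identities. Suppose that neither factor is $0$ or $\CC$. We prove that $db_w(\A\ptp\B)$ is infinite unless both factors are strongly H-unital. If they are, we express it by an exact formula in the weak dimensions of each factor as a left module, a right module and a bimodule over itself. For algebras with bounded approximate identities this is the additivity formula of Selivanov and Lykova. In general additivity fails in both directions. If $db_w\A=m\ge1$ and $db_w\B=n\ge1$, then $db_w(\A\ptp\B)$ is either infinite or lies between $\max\{m,n\}$ and $2m+2n-2$, and the upper bound is attained for all $m$ and $n$.

\noindent 2020 {\it Mathematics Subject Classification:} Primary 46M18; Secondary 46H25, 16E10.
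\end{abstract}

\keywords{Weak bidimension, higher-dimensional amenability, projective tensor product, H-unital algebra, flat Banach module.}

\maketitle

\section{INTRODUCTION}

The continuous Hochschild cohomology of a Banach algebra with dual coefficients measures how far the algebra is from being amenable. In this paper we determine the degree above which this cohomology vanishes for the projective tensor product of any two Banach algebras.

The {\it weak bidimension} $db_w\A$ of a Banach algebra $\A$ is the least $n$ such that $\mathcal H^{n+1}(\A,X^*)=0$ for every Banach $\A$-bimodule $X$, or $\infty$ if there is no such $n$ \cite{Se95,Se96}. Thus $\A$ is amenable when $db_w\A=0$, and $n$-amenable in the sense of \cite{Pa} when $db_w\A<n$. Johnson showed that tensor products of amenable algebras are amenable \cite[Proposition 5.4]{Jo}. The converse, for non-zero factors, is due to Ghahramani and Loy \cite{GL}.

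Selivanov announced in \cite{Se96} that
\begin{equation}\label{additive}
db_w(\A\ptp\B)=db_w\A+db_w\B
\end{equation}
whenever $\A$ and $\B$ have bounded approximate identities (b.a.i.), and he later proved this for unital algebras (see \cite[Section 1]{Ly}). Lykova proved it for algebras with b.a.i.\ \cite[Theorem 4.14]{Ly}. Using Selivanov's calculation of $db_w$ for biflat algebras \cite{Se95}, she also showed that the left side of (\ref{additive}) can be smaller than the right when $\A$ and $\B$ are biflat and have no b.a.i.\ \cite[Theorem 4.15]{Ly}. Selivanov has recently returned to the subject in \cite{Se25}. That paper, which we know only from its abstract, calculates $db_w$ for several classes of algebras and proves an additivity formula. We know of no earlier result that gives the value of $db_w(\A\ptp\B)$ for a general pair of algebras.

In Theorem \ref{main} we find this value. We exclude the factors $0$ and $\CC$, for which there is nothing to calculate. Call $\A$ {\it strongly H-unital} if the dual of its bar complex
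\[
0\longleftarrow\A\longleftarrow\A\ptp\A\longleftarrow\A\ptp\A\ptp\A\longleftarrow\cdots
\]
splits. This is a Banach version of Wodzicki's H-unitality \cite{Wo}. It holds for biflat algebras and for algebras with a one-sided b.a.i. Our first result is that
\[
db_w(\A\ptp\B)=\infty\quad\text{unless both $\A$ and $\B$ are strongly H-unital.}
\]
Next, let $\lambda(\A)$, $\rho(\A)$ and $\delta(\A)$ be the weak dimensions of $\A$ as a left module, a right module and a bimodule over itself. We prove that, if both algebras are strongly H-unital, then
\[
db_w(\A\ptp\B)=\max\{\delta(\A)+\delta(\B),\ l+r\}.
\]
Here $l=0$ if both algebras have a right b.a.i., and $l=1+\lambda(\A)+\lambda(\B)$ otherwise. Likewise $r=0$ if both have a left b.a.i., and $r=1+\rho(\A)+\rho(\B)$ otherwise. For algebras with b.a.i.\ we have $l=r=0$ and $\delta=db_w$, so the formula contains (\ref{additive}).

In Section 5 we extend (\ref{additive}) to a larger class of algebras. We also show that $db_w\A\le db_w(\A\ptp\B)$ for all non-zero $\B$, which is the Ghahramani--Loy theorem in every dimension, and we obtain the sharp upper bound stated in the abstract. The numbers $db_w\A$ and $db_w\B$ do not determine $db_w(\A\ptp\B)$. For example, there are three algebras of weak bidimension $2$ whose tensor products with the amenable algebra $\CC\oplus\CC$ have weak bidimensions $2$, $4$ and $\infty$.

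The tools of Section 3 have predecessors. Lemma \ref{kunneth} extends a lemma of Selivanov on topologically injective operators \cite[Lemma 1]{Se96} to complexes, and Proposition \ref{modadd} is a module version of the argument for (\ref{additive}) in \cite{Ly}. In pure algebra, Suslin and Wodzicki proved that tensor products preserve H-unitality \cite[Theorem 7.10]{SW}. The idea that such conditions on an ideal do not depend on the ambient ring is found in Quillen \cite{Qu} and Morrow \cite[Theorem 1.2]{Mo}. We prove the Banach versions that we need. The main new steps are the two lower bounds, Propositions \ref{infinite} and \ref{lower}.

\section{DEFINITIONS AND NOTATION}

Our reference for the homology of Banach algebras is \cite{He}. All spaces are complex Banach spaces and all linear maps are bounded. We write $\mathfrak B(E,F)$ for the space of operators from $E$ to $F$. For a Banach algebra $S$, the unitization is $S_+$, and $S^e=S_+\ptp S_+^{op}$. The letters $\R$, $\R_1$, $\R_2$ and $\E$ denote unital algebras. Modules over these, and over $S_+$ and $S^e$, are unital. Modules over other algebras are arbitrary Banach modules. The space $\CC$ is always given the zero action of $S$. Every statement about left modules has a mirror image for right modules, which we use freely.

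A {\it complex} is a chain complex $(K,\partial)$ of Banach spaces that vanishes in negative degrees. A module is regarded as a complex in degree $0$, and $K[j]$ is $K$ shifted up by $j$. Tensor products of complexes carry the usual signs. A short exact sequence of complexes is {\it admissible} if in each degree it splits as a sequence of Banach spaces.

For a right $S$-module $X$ and a left $S$-module $Y$, we denote by $X\lt{S}Y$ the two-sided bar complex. Its term of degree $n$ is $X\ptp S^{\ptp n}\ptp Y$, and $\partial=\sum_{i=0}^n(-1)^i\partial_i$, where $\partial_i$ multiplies the factors in places $i$ and $i+1$, counted from $0$. If $X$ and $Y$ are complexes of modules we take the total complex. This operation is associative, preserves admissible sequences and mapping cones, and is natural in $X$, $S$ and $Y$.

The augmentations $S_+\lt{S}Y\to Y$ and $\R\lt{\R}Y\to Y$ are projective resolutions. In particular they are homotopy equivalences of complexes of Banach spaces. The cohomology of $(X\lt{S}Y)^*$ is $\Ext^*_S(Y,X^*)$.

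Let $\R=\R_1\ptp\R_2$. Both $\R\lt{\R}\R$ and $(\R_1\lt{\R_1}\R_1)\ptp(\R_2\lt{\R_2}\R_2)$ are projective resolutions of the bimodule $\R$. So there is a homotopy equivalence of complexes of bimodules between them which commutes with the augmentations. Tensoring it over $\R$ with modules on both sides gives a homotopy equivalence
\begin{equation}\label{EZ}
(X_1\ptp X_2)\lt{\R}(Y_1\ptp Y_2)\longrightarrow(X_1\lt{\R_1}Y_1)\ptp(X_2\lt{\R_2}Y_2),
\end{equation}
natural in all four modules. If $\R_i=(S_i)_+$, the same argument allows us to write $\lt{S_i}$ on the right.

The {\it weak dimension} of a left $S$-module $N$ is
\[
\wdh_SN=\sup\{n:\Ext^n_S(N,X^*)\ne0\text{ for some right $S$-module }X\}
\]
(see \cite[Section 4]{Pi}). We have $\wdh_SN=\wdh_{S_+}N$ and $db_wS=\wdh_{S^e}S_+$. By dimension shifting, $\wdh_SN\le n$ if and only if $N$ has an admissible resolution of length $n$ by flat modules. An admissible sequence $0\to N'\to N\to N''\to0$ gives
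\begin{equation}\label{ses}
\begin{aligned}
\wdh N&\le\max\{\wdh N',\ \wdh N''\},\\
\wdh N'&\le\max\{\wdh N,\ \wdh N''-1\},\\
\wdh N''&\le\max\{\wdh N,\ \wdh N'+1\}.
\end{aligned}
\end{equation}

\begin{definition}
For a non-zero Banach algebra $S$ put
\[
\lambda(S)=\wdh_SS,\qquad\rho(S)=\wdh_{S^{op}}S,\qquad\delta(S)=\wdh_{S^e}S,
\]
\[
l(S)=\wdh_S\CC,\qquad r(S)=\wdh_{S^{op}}\CC .
\]
\end{definition}

Let $C(S)$ be the complex with $C(S)_n=S^{\ptp(n+1)}$ and
\[
\partial(s_0\otimes\dots\otimes s_n)=\sum_{i=0}^{n-1}(-1)^is_0\otimes\dots\otimes s_is_{i+1}\otimes\dots\otimes s_n .
\]
Put $\beta(S)=S\lt{S}S$, and let $\pi_S:\beta(S)\to S$ be given by multiplication in degree $0$. Up to signs that depend only on the degree,
\begin{equation}\label{cone}
C(S)=S\lt{S}\CC=\CC\lt{S}S=\operatorname{cone}(\pi_S).
\end{equation}
If $S$ is an ideal of $\R$, then $C(S)$ and $\beta(S)$ are complexes of $\R$-bimodules, with $\R$ acting on the outermost factors.

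\begin{definition}
A Banach algebra $S$ is {\it strongly H-unital} if $C(S)$ is weakly admissible, that is, if $C(S)^*$ splits as a complex of Banach spaces.
\end{definition}

From now on $\A$ and $\B$ are non-zero Banach algebras, and $\D=\A\ptp\B$.

\section{BAR COMPLEXES IN CATEGORIES OF BANACH MODULES}

Differentials with non-closed range make ordinary homology awkward in tensor products, so we work with ultrapowers. Fix a free ultrafilter $U$ on $\mathbb N$. For a complex $K$, let $K_U$ be its termwise Banach space ultrapower, and put
\[
\hh_n(K)=H_n(K_U),\qquad\hh^n(K)=H^n\big((K^*)_U\big).
\]
These spaces are paired by $\langle(f_i),(x_i)\rangle=\lim_Uf_i(x_i)$. The functors $\hh_n$ are homotopy invariant, and an admissible sequence of complexes gives a long exact sequence for them.

\begin{lemma}\label{ultra}
Let $K$ be a complex and let $Z\subset K_n$ be the space of cycles. The following are equivalent:

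{\rm(i)} $\hh_n(K)=0$;

{\rm(ii)} the pairing of $\hh^n(K)$ with $\hh_n(K)$ is zero;

{\rm(iii)} $\partial K_{n+1}=Z$ and $\partial K_n$ is closed.

\noindent Moreover, $\hh_k(K)=0$ for all $k\ge n$ if and only if $H^k(K^*)=0$ for all $k\ge n$.
\end{lemma}

\begin{proof}
Clearly (i) implies (ii). Suppose that (iii) holds, and let $(x_i)$ be a bounded sequence in $K_n$ with $\lim_U\|\partial x_i\|=0$. By the open mapping theorem, $x_i=\partial y_i+x_i'$ with $(y_i)$ bounded and $\lim_U\|x_i'\|=0$. This gives (i).

Suppose that (iii) fails, and put $Y=\partial K_{n+1}$. To contradict (ii) we find bounded sequences $x_i\in K_n$ and $f_i\in K_n^*$ with $\partial x_i\to0$, $\partial^*f_i\to0$ and $f_i(x_i)=1$.

If $\partial K_n$ is not closed, choose $x_i$ with $\|x_i\|\le2$, $\dist(x_i,Z)=1$ and $\partial x_i\to0$. Then choose $f_i\in Z^\perp$ of norm $1$ with $f_i(x_i)=1$.

If $Y$ is not closed, then neither is $\partial^*K_n^*$. Hence there are $f_i$ with $\|f_i\|\le2$, $\partial^*f_i\to0$ and $\|f_i|_Y\|=\dist(f_i,Y^\perp)=1$. Choose $x_i\in Y$ with $\|x_i\|\le2$ and $f_i(x_i)=1$.

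If $Y$ is closed and $Y\ne Z$, constant sequences will do.

Finally, by the closed range theorem, $H^k(K^*)=0$ if and only if $\partial K_k$ is closed and $\partial K_{k+1}$ is dense in the cycles of degree $k$. The last assertion now follows from (iii).
\end{proof}

In particular,
\begin{equation}\label{wdH}
\wdh_SN=\sup\{n:\hh_n(X\lt{S}N)\ne0\text{ for some right $S$-module }X\}.
\end{equation}

\begin{lemma}\label{kunneth}
If $\hh_p(K)\ne0$ and $\hh_q(L)\ne0$, then $\hh_{p+q}(K\ptp L)\ne0$.
\end{lemma}

\begin{proof}
By Lemma \ref{ultra} there are cycles $x$, $y$ and cocycles $f$, $g$ in the respective ultrapowers with $\langle f,x\rangle=\langle g,y\rangle=1$. Then $(x_i\otimes y_i)$ is a cycle. The sequence $(f_i\otimes g_i)$, extended by zero to the other summands of $(K\ptp L)_{p+q}$, is a cocycle. Their pairing is $1$.
\end{proof}

\begin{proposition}\label{modadd}
Let $N_i$ be a non-zero left $\R_i$-module, $i=1,2$. Then
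\[
\wdh_{\R_1\ptp\R_2}(N_1\ptp N_2)=\wdh_{\R_1}N_1+\wdh_{\R_2}N_2 .
\]
\end{proposition}

\begin{proof}
The inequality $\ge$ follows from (\ref{EZ}), (\ref{wdH}) and Lemma \ref{kunneth}.

For the reverse inequality, note that the tensor product of admissible resolutions of lengths $n_1$ and $n_2$ is an admissible resolution of length $n_1+n_2$. So it is enough to show that $F_1\ptp F_2$ is flat when $F_1$ and $F_2$ are; compare \cite[Proposition 4.5]{Ly}. A left $\R$-module $F$ is flat if and only if $F^*$ is a module retract of the injective module $(\R\ptp F)^*$. Hence $(F_1\ptp F_2)^*=\mathfrak B(F_2,F_1^*)$ is a retract, over $\R_1\ptp\R_2$, of
\[
\mathfrak B(F_2,(\R_1\ptp F_1)^*)=\mathfrak B(\R_1\ptp F_1,F_2^*).
\]
This in turn is a retract of the injective module $(\R_1\ptp F_1\ptp\R_2\ptp F_2)^*$.
\end{proof}

\begin{lemma}\label{basic}
Let $S$ be a non-zero Banach algebra.

{\rm(i)} If $S$ has a right b.a.i., then $l(S)=\lambda(S)=0$. Otherwise $l(S)=\lambda(S)+1$. The same holds for $r$, $\rho$ and left b.a.i.

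{\rm(ii)} $\max\{l(S),r(S)\}\le db_wS$, and $\wdh_{S^e}\CC=l(S)+r(S)$.

{\rm(iii)} We have
\begin{align*}
db_wS&\le\max\{\delta(S),\ l(S)+r(S)\},\\
\delta(S)&\le\max\{db_wS,\ l(S)+r(S)-1\}.
\end{align*}
\end{lemma}

\begin{proof}
The left module $\CC=S_+/S$ is flat if and only if $S$ has a right b.a.i.\ \cite[VII.1.20]{He}. So (i) follows from (\ref{ses}), applied to $0\to S\to S_+\to\CC\to0$.

The complex $X\lt{S}\CC$ is the Hochschild chain complex of $S$ with coefficients in $X$, where $X$ has the zero left action. Hence $l(S)\le db_wS$, and likewise $r(S)\le db_wS$. The equality in (ii) is a case of Proposition \ref{modadd}.

For (iii), apply (\ref{ses}) to the same sequence, now viewed as a sequence of bimodules.
\end{proof}

\begin{definition}
Let $-1\le m\le\infty$. A complex $K$ is {\it $m$-acyclic} if $\hh_n(K\ptp E)=0$ for all $n\le m$ and all Banach spaces $E$. A chain map is {\it $m$-connected} if its cone is $m$-acyclic. For $m=\infty$ we say {\it acyclic} and {\it weak equivalence}.
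\end{definition}

Every complex is $(-1)$-acyclic. A map $\phi$ is $m$-connected if and only if, for every $E$, the map $\hh_n(\phi\otimes1_E)$ is bijective for $n<m$ and surjective for $n=m$. In particular, a composite of $m$-connected maps is $m$-connected. In an admissible sequence, the inclusion is $m$-connected if and only if the quotient is $m$-acyclic.

By Lemma \ref{ultra}, $K$ is acyclic if and only if $\mathfrak B(E,K^*)$ is exact for every $E$. Taking for $E$ the spaces of cocycles of $K^*$, we see that this holds if and only if $K^*$ splits. Thus $S$ is strongly H-unital if and only if $C(S)$ is acyclic.

Give $E$ the zero right action of $S$. Then
\begin{equation}\label{trivial}
\hh_{n+1}(E\lt{S}\CC)\cong\hh_n(C(S)\ptp E)\qquad(n\ge0).
\end{equation}
So, by Lemma \ref{basic}(i) and its mirror image, an algebra with a one-sided b.a.i.\ is strongly H-unital.

\begin{lemma}\label{filter}
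{\rm(i)} Suppose that a complex has an increasing filtration by subcomplexes which, in each degree, is finite and consists of complemented subspaces. If the successive quotients are $m$-acyclic, then so is the complex.

{\rm(ii)} Let $K$ be an $m$-acyclic complex of right $S$-modules, $Y$ a complex of left $S$-modules and $L$ any complex. Then $K\lt{S}Y$ and $K\ptp L$ are $m$-acyclic. Consequently, $\lt{S}$ and $\ptp$ preserve $m$-connected morphisms in each variable.
\end{lemma}

\begin{proof}
Part (i) follows by induction from the long exact sequence, since $\hh_n$ involves only three degrees. For (ii), filter $K\lt{S}Y$ by the sum of the bar degree $i$ and the degree $j$ in $Y$. The quotients are finite sums of the $m$-acyclic complexes $(K\ptp S^{\ptp i}\ptp Y_j)[i+j]$. Filter $K\ptp L$ by the degree in $L$. For the last assertion, pass to cones.
\end{proof}

\begin{lemma}\label{change}
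Let $S$ be a proper closed two-sided ideal of $\R$ which is complemented as a Banach subspace, and let $N$ be a left $\R$-module.

{\rm(i)} Suppose that $\CC\lt{S}N$ is $m$-acyclic. Then the augmentation $\R\lt{S}N\to N$ is $(m+1)$-connected, and so is $X\lt{S}N\to X\lt{\R}N$ for every right $\R$-module $X$.

{\rm(ii)} If $\CC\lt{S}N$ is acyclic, then $\wdh_SN=\wdh_\R N$.
\end{lemma}

\begin{proof}
(i) Identify $S_+$ with $S+\CC1\subset\R$, and consider
\[
S_+\lt{S}N\longrightarrow\R\lt{S}N\longrightarrow N .
\]
The composite is a homotopy equivalence. Since $S$ acts as zero on $\R/S_+$, the cokernel of the first map is $(\R/S_+)\ptp(\CC\lt{S}N)$. So the first map is $m$-connected. Therefore, after tensoring with any $E$, the second map is surjective on $\hh_n$ for all $n$ and injective for $n\le m$. That is, it is $(m+1)$-connected.

It follows that the morphism $\R\lt{S}N\to\R\lt{\R}N$ of complexes of left $\R$-modules is $(m+1)$-connected. By Lemma \ref{filter}, so is
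\[
(X\lt{\R}\R)\lt{S}N\longrightarrow(X\lt{\R}\R)\lt{\R}N .
\]
The augmentation $X\lt{\R}\R\to X$ induces compatible weak equivalences from these two complexes to $X\lt{S}N$ and $X\lt{\R}N$. This proves (i).

(ii) By (i) and (\ref{wdH}), $\wdh_\R N\le\wdh_SN$. For the converse, let $X$ be a right $S$-module. Apply $\lt{S}N$ to the admissible sequence
\[
0\longrightarrow X\lt{S}S\longrightarrow X\lt{S}S_+\longrightarrow X\lt{S}\CC\longrightarrow0 .
\]
The last term becomes $(X\lt{S}\CC)\ptp(\CC\lt{S}N)$, which is acyclic. Hence $(X\lt{S}S)\lt{S}N\to X\lt{S}N$ is a weak equivalence. It factors through $X'\lt{S}N$, where $X'=X\ptp_SS$. So $\hh_n(X'\lt{S}N)$ maps onto $\hh_n(X\lt{S}N)$. But $X'$ is a right $\R$-module, and so by (i) the first of these spaces vanishes for $n>\wdh_\R N$.
\end{proof}

For the rest of the paper we put
\[
\R=\A_+\ptp\B_+,\qquad\E=\R\ptp\R^{op}=\A^e\ptp\B^e .
\]
Then $\D$ is a proper complemented ideal of $\R$.

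\begin{proposition}\label{range}
Let $p\ge0$ be an integer such that $C(\A)$ and $C(\B)$ are $(p-1)$-acyclic. Then $C(\D)$ is $(p-1)$-acyclic, and there is a $p$-connected morphism of complexes of $\R$-bimodules
\[
\theta:C(\D)\longrightarrow C(\A)\ptp\B .
\]
In particular, if $\A$ and $\B$ are strongly H-unital, then so is $\D$.
\end{proposition}

\begin{proof}
Consider the morphisms of complexes of $\R$-bimodules
\[
\beta(\D)\xrightarrow{\ j\ }\D\lt{\R}\D\xrightarrow{\ e\ }\beta(\A)\ptp\beta(\B)\xrightarrow{1\otimes\pi_\B}\beta(\A)\ptp\B\xrightarrow{\pi_\A\otimes1}\D .
\]
Here $j$ is induced by the inclusion $\D\subset\R$, and $e$ is the homotopy equivalence (\ref{EZ}). The composite $\mu$ of the last three maps is multiplication in degree $0$, and $\mu j=\pi_\D$. By (\ref{cone}) and Lemma \ref{filter}, the last two maps are $(p-1)$-connected. Hence so is $\mu$.

Write $C=C(\D)=\D\lt{\D}\CC$. We show by induction that $C$ is $k$-acyclic for $k\le p-1$. Let $0\le k\le p-1$, and suppose that $C$ is $(k-1)$-acyclic. Consider
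\[
\D\ptp C\longrightarrow\D\lt{\R}C=(\D\lt{\R}\D)\lt{\D}\CC\longrightarrow C,
\]
where the first map is the inclusion of the part of bar degree $0$, and the second is induced by $\mu$. The cokernel of the first map has a filtration with quotients $(\D\ptp\R^{\ptp i}\ptp C)[i]$, $i\ge1$. These are $k$-acyclic, so the first map is $k$-connected. The second map is $k$-connected by Lemma \ref{filter}. Hence, for every $E$, the composite induces a surjection onto $\hh_k(C\ptp E)$.

On the other hand, the composite is $d\otimes c\mapsto dc$. It is homotopic to zero, because in $C$ we have $\partial(d\otimes c)=dc-d\otimes\partial c$. Therefore $\hh_k(C\ptp E)=0$, and the induction is complete.

Now Lemma \ref{change}(i) shows that $j$ is $p$-connected. So $\psi=(1\otimes\pi_\B)ej$ is $(p-1)$-connected. Together with $1_\D$, the map $\psi$ induces a morphism $\theta$ from $\operatorname{cone}(\pi_\D)=C(\D)$ to $\operatorname{cone}(\pi_\A\otimes1)=C(\A)\ptp\B$. The cone of $\theta$ is an admissible extension of the $p$-acyclic complex $\operatorname{cone}(\psi)[1]$ by the contractible complex $\operatorname{cone}(1_\D)$. Thus $\theta$ is $p$-connected.
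\end{proof}

\section{WEAK BIDIMENSION OF TENSOR PRODUCTS}

\begin{proposition}\label{invariants}
Let $\A$ and $\B$ be strongly H-unital. Then
\[
\lambda(\D)=\lambda(\A)+\lambda(\B),\quad\rho(\D)=\rho(\A)+\rho(\B),\quad\delta(\D)=\delta(\A)+\delta(\B).
\]
Moreover, $l(\D)=0$ if $\A$ and $\B$ both have a right b.a.i., and otherwise $l(\D)=1+\lambda(\A)+\lambda(\B)$. The same holds for $r$, $\rho$ and left b.a.i.
\end{proposition}

\begin{proof}
By Proposition \ref{range}, $\CC\lt{\D}\D$ is acyclic. So Lemma \ref{change}(ii) and Proposition \ref{modadd} give
\[
\lambda(\D)=\wdh_\R(\A\ptp\B)=\lambda(\A)+\lambda(\B).
\]
The formula for $\rho$ is the mirror image.

Put $S=\D\ptp\D^{op}$. Reversing the order of the factors identifies $C(\D^{op})$ with $C(\D)$ up to signs. Hence $S$ is strongly H-unital, by Proposition \ref{range}. As a left $S$-module, $\beta(\D)_n$ is $S\ptp\D^{\ptp n}$. So $\CC\lt{S}\beta(\D)$ has a filtration with acyclic quotients $(C(S)\ptp\D^{\ptp n})[n]$, and is acyclic. Since $\pi_\D$ is a weak equivalence of complexes of $S$-modules, $\CC\lt{S}\D$ is acyclic too. Now $S$ is a proper complemented ideal of both $\D^e$ and $\E$. Two applications of Lemma \ref{change}(ii), followed by Proposition \ref{modadd}, give
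\[
\delta(\D)=\wdh_S\D=\wdh_\E(\A\ptp\B)=\delta(\A)+\delta(\B).
\]

By Lemma \ref{basic}(i), it remains to recall that $\D$ has a right b.a.i.\ if and only if $\A$ and $\B$ do (see \cite{Lo}). The tensor product of two right b.a.i.\ is again one. Conversely, let $(e_\alpha)$ be a right b.a.i.\ of $\D$. Choose $b\in\B$ and $\varphi\in\B^*$ with $\varphi(b)=1$, and define $T:\D\to\A$ by $T(a'\otimes b')=\varphi(bb')a'$. Then
\[
aT(e_\alpha)=(1\otimes\varphi)\big((a\otimes b)e_\alpha\big)\longrightarrow a\qquad(a\in\A).
\]
So $\A$ has a right b.a.i., and by symmetry so does $\B$.
\end{proof}

In particular, under the same hypothesis,
\begin{equation}\label{lD}
l(\D)=l(\A)+\lambda(\B)\quad\text{if }l(\A)\ge1,
\end{equation}
and in all cases
\begin{equation}\label{lbounds}
\max\{l(\A),l(\B)\}\le l(\D)\le l(\A)+l(\B).
\end{equation}
The mirror statements hold for $r$.

The next lemma explains why the factor $\CC$ is exceptional. For $u\in\B$ define a morphism of $\B$-bimodules
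\[
\kappa_u:\B\ptp\B\to\B\ptp\B,\qquad\kappa_u(b\otimes b')=bu\otimes b'-b\otimes ub'.
\]

\begin{lemma}\label{scalar}
If $\kappa_u=0$ for all $u\in\B$, then either $\B\cong\CC$ or $\B$ has zero multiplication.
\end{lemma}

\begin{proof}
Choose $b_0\in\B$ and $\varphi\in\B^*$ with $\varphi(b_0)=1$, and put $\chi(u)=\varphi(ub_0)$. Applying $1\otimes\varphi$ to $\kappa_u(b\otimes b_0)=0$ gives $bu=\chi(u)b$ for all $b$. Then $\kappa_u(b_0\otimes b')=0$ gives $ub'=\chi(u)b'$ for all $b'$. Hence $\chi(u)b=bu=\chi(b)u$ for all $b$ and $u$. If $\chi=0$, the multiplication is zero. Otherwise $\B$ is one-dimensional with non-zero multiplication.
\end{proof}

\begin{proposition}\label{infinite}
Suppose that neither $\A$ nor $\B$ is isomorphic to $\CC$, and that one of them is not strongly H-unital. Then $l(\D)=db_w\D=\infty$.
\end{proposition}

\begin{proof}
Let $p$ be the least integer such that one of $C(\A)$ and $C(\B)$ is not $p$-acyclic. The statement is symmetric, so we may assume that $\hh_p(C(\A)\ptp E_1)\ne0$ for some $E_1$. Write $C=C(\D)$. By Proposition \ref{range},
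\begin{equation}\label{onto}
\theta_*:\hh_p(C\ptp E_1)\longrightarrow\hh_p(C(\A)\ptp\B\ptp E_1)
\end{equation}
is surjective. Its target is non-zero because $\B\ne0$. Hence the set
\[
\Sigma=\{k:\hh_k(C\ptp E)\ne0\text{ for some }E\}
\]
is not empty. By (\ref{trivial}) and Lemma \ref{basic}(ii), it suffices to show that $\Sigma$ is unbounded. Suppose instead that it has a greatest element $n$.

For $x\in C_i$ and $y\in C_k$, let $x|y\in C_{i+k+1}$ be the concatenation. Let $x\cdot y\in C_{i+k}$ be obtained from it by multiplying the last factor of $x$ and the first factor of $y$. Then
\[
\partial(x|y)=\partial x|y+(-1)^ix\cdot y+(-1)^{i+1}x|\partial y .
\]
Identify $u\in\B$ with $1\otimes u\in\R$, and put
\[
m_u(x,y)=(xu)|y-x|(uy).
\]
Since $(xu)\cdot y=x\cdot(uy)$, the middle terms cancel:
\[
\partial m_u(x,y)=m_u(\partial x,y)+(-1)^{i+1}m_u(x,\partial y).
\]
For $f\in C_i^*$ and $g\in C_k^*$, define $f|g\in C_{i+k+1}^*$ by $(f|g)(x|y)=f(x)g(y)$, where $x\in C_i$ and $y\in C_k$. Then
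\[
\partial^*(f|g)=(\partial^*f)|g+(-1)^{i+1}f|(\partial^*g).
\]

These operations are bounded and bilinear. They extend to the complexes $C\ptp E$ and $C\ptp E'$, with values in $C\ptp E\ptp E'$ or its dual, and they pass to ultrapowers. There they take pairs of cycles to cycles and pairs of cocycles to cocycles. Let $x\in\hh_i(C\ptp E)$, $f\in\hh^i(C\ptp E)$, $y\in\hh_k(C\ptp E')$ and $g\in\hh^k(C\ptp E')$. Then
\begin{equation}\label{pair}
\langle f|g,\,m_u(x,y)\rangle=\langle f,xu\rangle\langle g,y\rangle-\langle f,x\rangle\langle g,uy\rangle .
\end{equation}
If $i=n$ or $k=n$, then $i+k+1\notin\Sigma$, and so both sides are zero.

By Lemma \ref{ultra}, we can choose $E$, $x\in\hh_n(C\ptp E)$ and $f\in\hh^n(C\ptp E)$ with $\langle f,x\rangle=1$. Taking $y=x$ and $g=f$ in (\ref{pair}) gives $\langle f,xu\rangle=\langle f,ux\rangle$. Call this number $\chi(u)$. Now apply (\ref{pair}) to $(x,f)$ and an arbitrary pair $(y,g)$, in both orders. We obtain
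\begin{equation}\label{char}
\langle g,uy\rangle=\chi(u)\langle g,y\rangle=\langle g,yu\rangle
\end{equation}
for all $k$, all $E'$, all $y\in\hh_k(C\ptp E')$ and all $g\in\hh^k(C\ptp E')$.

Choose $\alpha\in\hh_p(C(\A)\ptp E_1)$ and $\gamma\in\hh^p(C(\A)\ptp E_1)$ with $\langle\gamma,\alpha\rangle=1$. Let $b\in\B$ and $\varphi\in\B^*$. By the surjectivity of (\ref{onto}), there is $y$ with $\theta_*y=\alpha\otimes b$. Put $g=\theta^*(\gamma\otimes\varphi)$. Since $\theta$ commutes with the left and right actions of $u$, equation (\ref{char}) becomes
\[
\varphi(ub)=\chi(u)\varphi(b)=\varphi(bu).
\]
Thus $ub=bu=\chi(u)b$ for all $u,b\in\B$, and so $\kappa_u=0$ for all $u$. By Lemma \ref{scalar}, $\B$ has zero multiplication, and therefore so has $\D$. Then $C$ has zero differential and is non-zero in every degree. This contradicts the boundedness of $\Sigma$.
\end{proof}

By Lemma \ref{basic}(iii), $\max\{\delta(S),l(S)+r(S)\}$ is an upper bound for $db_wS$. For a general algebra it need not be attained, even if the algebra is strongly H-unital; see Example \ref{quiver}. The next proposition implies that it is attained for tensor products.

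\begin{proposition}\label{lower}
Let $\A$ and $\B$ be strongly H-unital, and suppose that neither is isomorphic to $\CC$. Then $db_w\D\ge l(\D)+r(\D)$.
\end{proposition}

\begin{proof}
By Lemma \ref{basic}(ii), we may assume that $l(\D)$ and $r(\D)$ are finite and positive. Let $n$ be their sum. Put $Q=\R/\D$, write $t\mapsto\bar t$ for the quotient map, and let $\pi:Q\ptp Q\to Q$ be multiplication. With the outer actions on $Q\ptp Q$, form the $\R$-bimodule
\[
G=\{(v,t)\in(Q\ptp Q)\oplus\R:\ \pi(v)=\bar t\,\}.
\]

{\it Step 1. We show that $\wdh_\E G\le db_w\D$.} Let $M=\R\lt{\D}\R$. The formula $t\otimes t'\mapsto(\bar t\otimes\bar t',tt')$ in degree $0$ defines a morphism $M\to G$ of complexes of bimodules. It fits into a commutative diagram with admissible rows:
\[
\begin{array}{ccccccccc}
0&\to&\D\lt{\D}\R&\to&M&\to&Q\lt{\D}\R&\to&0\\[2pt]
&&\downarrow&&\downarrow&&\downarrow\\[2pt]
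0&\to&\D&\to&G&\to&Q\ptp Q&\to&0 .
\end{array}
\]
The left arrow is the augmentation $\varepsilon$. Since $\D$ is strongly H-unital, $\varepsilon$ is a weak equivalence, by the mirror image of Lemma \ref{change}(i). The right arrow is $1_Q\otimes\eta$, where $\eta:\CC\lt{\D}\R\to Q$ is the quotient map in degree $0$. The map $\eta$ has a bounded linear right inverse in each degree, and up to signs its kernel is the cone of $\varepsilon$. So the right arrow is a weak equivalence. By the five lemma, so is $M\to G$.

Let $Z$ be an $\R$-bimodule, regarded as a right $\E$-module. The terms of $M$ are free $\E$-modules. Hence the cone of $Z\lt{\E}M\to Z\ptp_\E M$ has a filtration with contractible quotients, and this map is a weak equivalence. But $Z\ptp_\E M$ is the Hochschild chain complex of $\D$ with coefficients in $Z$. Its dual has no cohomology in degrees above $db_w\D$. By Lemma \ref{ultra},
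\[
\hh_k(Z\lt{\E}G)\cong\hh_k(Z\ptp_\E M)=0\qquad(k>db_w\D).
\]
This completes Step 1.

Any morphism of bimodules $\phi:N\to Q\ptp Q$ with $\pi\phi=0$ factors through $G$, by way of $(\phi,0)$. So it is enough to find such a $\phi$, and a module $Z$, for which
\begin{equation}\label{goal}
\hh_n(Z\lt{\E}N)\longrightarrow\hh_n\big(Z\lt{\E}(Q\ptp Q)\big)\quad\text{is non-zero.}
\end{equation}
Let $I$ and $J$ be the images in $Q$ of $\A\otimes1$ and $1\otimes\B$. They are ideals, with $Q=\CC1\oplus I\oplus J$ and $IJ=JI=0$. As $\R$-bimodules,
\[
I=\A\ptp\CC,\quad Q/I=\CC\ptp\B_+,\quad J=\CC\ptp\B,\quad Q/J=\A_+\ptp\CC .
\]

Since $l(\D)\ge1$, we may assume by symmetry that $l(\A)\ge1$. If $r(\B)\ge1$, then Step 2 below applies. If $r(\B)=0$, then $r(\A)\ge1$, because $r(\D)\ge1$. In that case either $l(\B)\ge1$, and Step 2 applies with $\A$ and $\B$ interchanged, or $l(\B)=0$, and Step 3 applies.

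{\it Step 2. The case $l(\A)\ge1$ and $r(\B)\ge1$.} Take $N=J\ptp I$, and let $\phi$ be the inclusion. Then $\pi\phi=0$. By Proposition \ref{modadd}, (\ref{lD}) and (\ref{lbounds}), as left $\R$-modules,
\[
\wdh J=l(\A)+\lambda(\B)=l(\D),\qquad\wdh(Q/J)=l(\B)\le l(\D).
\]
Likewise, as right $\R$-modules,
\[
\wdh I=\rho(\A)+r(\B)=r(\D),\qquad\wdh(Q/I)=r(\A)\le r(\D),
\]
and hence $\wdh Q\le r(\D)$. By Proposition \ref{modadd}, $\wdh_\E N=n$. The admissible sequence
\[
0\to J\ptp(Q/I)\to(Q\ptp Q)/N\to(Q/J)\ptp Q\to0
\]
shows that $\wdh_\E\big((Q\ptp Q)/N\big)\le n$. So, by the long exact sequence, the map in (\ref{goal}) is injective for every $Z$. Its domain is non-zero for some $Z$, by (\ref{wdH}).

{\it Step 3. The case $l(\B)=r(\B)=0$.} Here $n=l(\A)+r(\A)=\wdh_{\A^e}\CC$. Choose a right $\A^e$-module $Z_1$ such that the complex $L=Z_1\lt{\A^e}\CC$ has $\hh_n(L)\ne0$, and put $Z=Z_1\ptp\B^e$. For each $\B$-bimodule $V$, the map (\ref{EZ}) followed by the augmentation is a homotopy equivalence
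\[
Z\lt{\E}(\CC\ptp V)\longrightarrow L\ptp V,
\]
natural in $V$.

Since $\B$ has a one-sided b.a.i., its multiplication is non-zero. By Lemma \ref{scalar}, $\kappa_u\ne0$ for some $u\in\B$. Take $N=J\ptp J=\CC\ptp(\B\ptp\B)$, and let $\phi$ be $1\otimes\kappa_u$ followed by the inclusion in $Q\ptp Q$. Then $\pi\phi=0$. The composite of $\phi$ with the projection onto
\[
(Q/I)\ptp(Q/I)=\CC\ptp(\B_+\ptp\B_+)
\]
is $1\otimes\kappa$, where $\kappa$ is $\kappa_u$ regarded as a map into $\B_+\ptp\B_+$. On $\hh_n$ this composite induces the same map as
\[
1_L\otimes\kappa:L\ptp(\B\ptp\B)\longrightarrow L\ptp(\B_+\ptp\B_+).
\]
Since $\kappa\ne0$, there are a vector $v$ and a functional $\varphi$ with $\varphi(\kappa v)=1$. So $1_L$ factors through $1_L\otimes\kappa$, and $1_L\otimes\kappa$ is non-zero on $\hh_n$. This proves (\ref{goal}).
\end{proof}

\begin{theorem}\label{main}
Let $\A$ and $\B$ be non-zero Banach algebras, neither of which is isomorphic to $\CC$.

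{\rm(i)} If $\A$ or $\B$ is not strongly H-unital, then $db_w(\A\ptp\B)=\infty$.

{\rm(ii)} If $\A$ and $\B$ are strongly H-unital, then
\[
db_w(\A\ptp\B)=\max\{\delta(\A)+\delta(\B),\ l+r\},
\]
where
\[
l=\begin{cases}0&\text{if $\A$ and $\B$ both have a right b.a.i.,}\\
1+\lambda(\A)+\lambda(\B)&\text{otherwise,}\end{cases}
\]
\[
r=\begin{cases}0&\text{if $\A$ and $\B$ both have a left b.a.i.,}\\
1+\rho(\A)+\rho(\B)&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{proof}
Part (i) is Proposition \ref{infinite}. In (ii), Proposition \ref{invariants} gives $l=l(\D)$, $r=r(\D)$ and $\delta(\A)+\delta(\B)=\delta(\D)$. By Proposition \ref{lower}, $l+r\le db_w\D$. The second inequality of Lemma \ref{basic}(iii) then gives $\delta(\D)\le db_w\D$. Hence $\max\{\delta(\D),l+r\}\le db_w\D$. The reverse inequality is the first one in Lemma \ref{basic}(iii).
\end{proof}

\begin{remark}
In case (i), Proposition \ref{infinite} shows that the single module $\CC$ has infinite weak dimension. So the bidimension, the global dimension and the weak global dimension of $\A\ptp\B$ are infinite as well.
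\end{remark}

\section{ADDITIVITY AND BOUNDS FOR THE WEAK BIDIMENSION}

We continue to assume that $\A$ and $\B$ are non-zero. If $\A$ has a b.a.i., then it is strongly H-unital and $l(\A)=r(\A)=0$. So the first corollary contains \cite[Theorem 4.14]{Ly}.

\begin{corollary}\label{coradd}
Let $\A$ and $\B$ be strongly H-unital, with $l(\A)+r(\A)\le\delta(\A)$ and $l(\B)+r(\B)\le\delta(\B)$. Then $db_w\A=\delta(\A)$, $db_w\B=\delta(\B)$ and
\[
db_w(\A\ptp\B)=db_w\A+db_w\B .
\]
\end{corollary}

\begin{proof}
If $\delta(\A)$ is finite, the two inequalities of Lemma \ref{basic}(iii) give $db_w\A=\delta(\A)$. If it is infinite, then so is $db_w\A$, by Lemma \ref{basic}(ii) and (iii). The same applies to $\B$. The formula is trivial if a factor is $\CC$. Otherwise it follows from Theorem \ref{main}, since $l+r\le\delta(\A)+\delta(\B)$ by (\ref{lbounds}).
\end{proof}

\begin{corollary}\label{corone}
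Let $\A$ be strongly H-unital, and let $\B\not\cong\CC$ have a b.a.i. Then
\[
db_w(\A\ptp\B)=\max\{\delta(\A)+db_w\B,\ l(\A)+r(\A)\}.
\]
\end{corollary}

\begin{proof}
This is trivial if $\A\cong\CC$. Otherwise apply Theorem \ref{main}, with $\delta(\B)=db_w\B$ and $\lambda(\B)=\rho(\B)=0$.
\end{proof}

\begin{corollary}\label{corbounds}
{\rm(i)} $db_w(\A\ptp\B)\ge\max\{db_w\A,db_w\B\}$.

{\rm(ii)} Suppose that neither factor is isomorphic to $\CC$. Then $db_w(\A\ptp\B)$ is finite if and only if $\A$ and $\B$ are strongly H-unital and have finite weak bidimension.

{\rm(iii)} If $db_w\A=m\ge1$, $db_w\B=n\ge1$ and $db_w(\A\ptp\B)$ is finite, then
\[
db_w(\A\ptp\B)\le2m+2n-2 .
\]
\end{corollary}

\begin{proof}
In (i) we may assume that we are in case (ii) of Theorem \ref{main}. By Lemma \ref{basic}(iii) and (\ref{lbounds}),
\[
db_w\A\le\max\{\delta(\A),\ l(\A)+r(\A)\}\le db_w(\A\ptp\B),
\]
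and similarly for $\B$.

If $db_w\A\le m$, where $m\ge1$, then Lemma \ref{basic} gives $\lambda(\A)\le m-1$, $\rho(\A)\le m-1$ and $\delta(\A)\le2m-1$. Parts (ii) and (iii) follow from these estimates, part (i) and Theorem \ref{main}.
\end{proof}

A non-zero Banach algebra $\A$ is biflat when $\delta(\A)=0$. It is then flat as a left and as a right module, and $\A^2$ is dense in $\A$ \cite[Propositions VII.2.2 and VII.2.6]{He}. Hence $\lambda(\A)=\rho(\A)=0$. Moreover, for every $E$ with the zero action, the dual of $E\lt{\A}\A=E\ptp C(\A)$ is exact. So $\A$ is strongly H-unital.

\begin{corollary}\label{corpowers}
The sequence $db_w(\A^{\ptp k})$, $k\ge1$, is bounded if and only if $\A$ is biflat. If $\A$ is strongly H-unital, then
\[
\lim_{k\to\infty}\frac1k\,db_w(\A^{\ptp k})=\max\{\delta(\A),\ \lambda(\A)+\rho(\A)\}.
\]
\end{corollary}

\begin{proof}
We may assume that $\A\not\cong\CC$. If $\A$ is not strongly H-unital, then it is not biflat and $db_w(\A\ptp\A)=\infty$. Suppose that $\A$ is strongly H-unital. By Propositions \ref{range} and \ref{invariants}, so is $\A^{\ptp k}$, and its invariants $\delta$, $\lambda$, $\rho$ are $k$ times those of $\A$. By Theorem \ref{main}, for $k\ge2$ the number $db_w(\A^{\ptp k})$ exceeds $k\max\{\delta(\A),\lambda(\A)+\rho(\A)\}$ by $0$, $1$ or $2$. Both assertions follow.
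\end{proof}

\begin{example}\label{biflat}
Let $\A$ be biflat. By \cite[Theorem 6]{Se95}, $db_w\A=l(\A)+r(\A)$. So, for every $\B$ with a b.a.i., Corollary \ref{corone} gives
\[
db_w(\A\ptp\B)=\max\{db_w\A,\ db_w\B\}.
\]
For instance, $\ell^1$ with pointwise multiplication is biflat and has no b.a.i. Thus $db_w(\ell^1\ptp\B)=\max\{2,db_w\B\}$. If $db_w\B\ge2$, then $\ell^1\ptp\B$ has neither a left nor a right b.a.i., yet it satisfies the hypothesis of Corollary \ref{coradd}.
\end{example}

\begin{example}
If the multiplication map $\A\ptp\A\to\A$ is not surjective, then $\A$ is not strongly H-unital. So $db_w(\A\ptp\B)=\infty$ for every non-zero $\B\not\cong\CC$. This applies to $\ell^p$ and to the Schatten class $S_p$ on $\ell^2$ for $1<p<\infty$. It also applies to the kernel of any character at which a unital Banach algebra has a non-zero bounded point derivation.
\end{example}

In the last two examples the algebras are finite-dimensional. For these, our complexes are the purely algebraic ones. The weak dimension of a finite-dimensional module is then its projective dimension, and $db_w\A$ is the global dimension of $\A_+$ \cite{Ha}. For a quiver algebra, $T_i$ denotes the simple module at the vertex $i$ and $P_i$ its projective cover.

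\begin{example}\label{quiver}
Let $m\ge1$. Take the path algebra of the quiver
\[
-m\longrightarrow\cdots\longrightarrow-1\longrightarrow0\longrightarrow1\longrightarrow\cdots\longrightarrow m,
\]
and factor out all paths of length two except $-1\to0\to1$. Let $\A_m$ be the span, in the quotient, of all paths other than the trivial path at $0$. The quotient is then $(\A_m)_+$, and $T_0=\CC$.

We have $P_m=T_m$, $\operatorname{rad}P_{-1}\cong P_0$, and $\operatorname{rad}P_i\cong T_{i+1}$ for all other $i$. So $T_i$ has projective dimension $m-i$ for $i\ge0$, and $|i|$ for $i<0$. Hence $db_w\A_m=l(\A_m)=m$. The reflection $i\mapsto-i$ identifies $\A_m$ with its opposite, so $r(\A_m)=m$.

The minimal resolution of $T_0$ has terms $P_0,P_1,\dots,P_m$. Therefore $\Tor_k(\CC,\CC)=0$ for $k\ge1$, and $\A_m$ is strongly H-unital. Theorem \ref{main} and Corollary \ref{corbounds}(iii) now give
\[
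db_w(\A_m\ptp\A_n)=2m+2n-2 .
\]
So the upper bound is sharp, and it exceeds $db_w\A_m+db_w\A_n$ unless $m=n=1$. Since $\delta(\A_m)\le2m-1$, Corollary \ref{corone} also gives
\[
db_w(\A_m\ptp\B)=2m\quad\text{for every amenable }\B\not\cong\CC .
\]
In particular, the factor $\CC$ must be excluded from Theorem \ref{main}(ii).
\end{example}

\begin{example}
Take the path algebra of the quiver $0\rightleftarrows1$, and factor out the path $0\to1\to0$. Let $\A$ be the four-dimensional ideal spanned by all paths other than the trivial path at $0$. The simple $\A_+$-modules have the minimal resolutions
\[
0\to P_0\to P_1\to T_1\to0,\qquad0\to P_0\to P_1\to P_0\to T_0\to0 .
\]
Hence $db_w\A=2$ and $\Tor_2(\CC,\CC)\ne0$. So $\A$ is not strongly H-unital, and $db_w(\A\ptp\B)=\infty$ for every non-zero $\B\not\cong\CC$. In particular, $\A$ is $3$-amenable, while $\A\oplus\A$ and $M_2(\A)$ are not $n$-amenable for any $n$.

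The algebras $\ell^1$, $\A_2$ and $\A$ all have weak bidimension $2$. Their tensor products with $\CC\oplus\CC$ have weak bidimensions $2$, $4$ and $\infty$ respectively.
\end{example}

\end{document}
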